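\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{kpfonts}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{prob*}{Problem}
\theoremstyle{definition}
\newtheorem*{defi*}{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\se}{\subseteq}
\newcommand{\inv}{^{-1}}
\newcommand{\cont}{\mathfrak c}

\title[Nilpotent Lie groups on countable sets]{Nilpotent Lie groups on countable sets:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monod showed that a connected nilpotent Lie group always acts faithfully on some countable set. We give a short proof that uses neither matrices nor induction. It consists in choosing a separable ultrametric on the real field for which the fundamental group remains discrete in the universal cover.
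\end{abstract}
\maketitle

\section{Introduction}

A group always permutes its own elements, but it can sometimes be realised on a set much smaller than itself. We use the terminology of~\cite{Monod}:

\begin{defi*}
A group isomorphic to a group of permutations of a countable set is called \textbf{countably representable}.
\end{defi*}

No continuity is required. Schreier and Ulam found in 1935 that $\RR$ is an example, which led to the following question~\cite[II.7]{Ulam}.

\begin{prob*}[Ulam]
Do all connected Lie groups have this property?
\end{prob*}

Linear groups do, by a theorem of Thomas~\cite[\S2]{Thomas} that was found again by Kallman~\cite{Kallman} and by Ershov--Churkin~\cite{EC}. The first step beyond them was:

\begin{thm}[Monod~\cite{Monod}]\label{thm:main}
If a connected Lie group is nilpotent, then it is countably representable.
\end{thm}

Conversano and Monod~\cite{CM} went on to treat solvable groups and reduced the problem to simple ones. Monod and Thom~\cite{MT} have now answered it affirmatively, by combining that reduction with a deformation of subrings of $\RR$. The aim of this note is to prove Theorem~\ref{thm:main} with as little as possible.

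\medskip

Write the group as $N/\Gamma$, where $N$ is its universal cover. The difficulty is to find subgroups of countable index in $N$ that still separate points modulo~$\Gamma$. The proof in~\cite{Monod} embeds $N$ in a matrix group and takes Thomas's congruence subgroups, which come from identifying $\CC$ with the field of Puiseux series over $\overline\QQ$. That identification is made without regard to $\Gamma$, and three further arguments bring $\Gamma$ under control. An induction bounds the valuation on the non-zero elements of finitely generated subgroups of $\CC$. A coordinate extracted from the lower central series of the unitriangular group then settles the case where $\Gamma$ is cyclic. Finally, a second induction deals with $\Gamma$ of higher rank.

We choose the valuation \emph{after} $\Gamma$, placing the coordinates of its elements in the field of constants. The non-trivial elements of $\Gamma$ then have norm one, and these three arguments are no longer needed. Moreover, we work in exponential coordinates and obtain countability of the index from separability. This removes the linearity of $N$ and Thomas's theorem as well. All that we use about the group is that the law of $N$ is polynomial and that $\Gamma$ is countable.

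\medskip

The idea of transporting the Puiseux valuation to $\CC$ is Thomas's, and that of projecting congruence subgroups from the universal cover is Monod's. Embeddings of $\RR$ into Puiseux fields that fix a prescribed countable subfield occur in~\cite{MT}, where it is also noted that this subfield can be made to contain the structure constants of a Lie algebra. The use of open subgroups to produce permutation representations is standard, see~\cite[\S1.5]{BK}. As for~\cite{CM}, we have compared only statements and not proofs, so we claim no priority over it for the choice of constants. Its theorem on solvable groups is recovered in a few more lines in Section~\ref{sec:linear}.

\section{Preliminary observations}\label{sec:prelim}

If subgroups $H_1, H_2, \ldots$ of a group $G$ have countable index and trivial intersection, then $G$ acts faithfully on the countable set $\bigsqcup_n G/H_n$. Our task is to produce such a sequence. We rely on three classical facts.

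\begin{itemize}
\item \emph{Exponential coordinates} \cite[Thm.~1.2.1]{CG}. If $N$ is a connected, simply connected nilpotent Lie group, then its exponential map is bijective, and $\log(\exp x\exp y)$ is given for all $x,y$ by the Baker--Campbell--Hausdorff series, which is a finite sum of iterated brackets.

\item \emph{The Newton--Puiseux theorem} \cite[IV, \S2, Prop.~8]{Serre}. If $k$ is an algebraically closed field of characteristic zero, then so is the field of Puiseux series $\bigcup_{q\geq 1} k((t^{1/q}))$.

\item \emph{Steinitz's theorem} \cite{Steinitz}. Two algebraically closed extensions of a field $k$ with the same transcendence degree are isomorphic over $k$.
\end{itemize}

An \textbf{ultrametric absolute value} on a field is a function $|\cdot|$ with values in $[0,\infty)$ that vanishes exactly at $0$ and satisfies
\[
|ab|=|a|\,|b|, \qquad |a+b|\leq \max(|a|,|b|).
\]
Polynomial functions are continuous for the associated distance $|a-b|$. The usual absolute value of $\RR$ will not appear in this note.

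\begin{lem}\label{lem:abs}
For each countable set $S\se\RR$, there is an ultrametric absolute value on $\RR$ which makes $\RR$ separable and equals $1$ on $S\smallsetminus\{0\}$.
\end{lem}

\begin{proof}
Let $k$ be the algebraic closure of $\QQ(S)$ in $\CC$ and let $K$ be the field of Puiseux series over $k$. For non-zero $f\in K$, put $|f|=2^{-r}$, where $t^r$ is the lowest power occurring in $f$. This defines an ultrametric absolute value which is $1$ on $k^\times$. Every series is the limit of its finite truncations and $k$ is countable; hence $K$ is separable.

Both $K$ and $\CC$ are algebraically closed and have the cardinality $\cont$ of the continuum. As $k$ is countable, both have transcendence degree $\cont$ over $k$. We can thus identify them over $k$ and restrict $|\cdot|$ to $\RR$. Separability passes to subspaces of a metric space.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

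Let $G$ be a connected nilpotent Lie group and $\pi\colon N\to G$ its universal cover. The kernel $\Gamma$ of $\pi$ is discrete, hence countable. Exponential coordinates identify $N$ with $\RR^d$ in such a way that the neutral element is $0$ and the map
\[
(x,y)\longmapsto x\inv y
\]
is given by polynomials without constant term. Apply Lemma~\ref{lem:abs} to the set $S$ formed by the coefficients of these polynomials \emph{and the coordinates of all elements of $\Gamma$}. From now on, $N$ carries the separable topology defined by $\|x\|=\max_i|x_i|$. Consider the balls
\[
B_n=\big\{x\in N : \|x\|<1/n\big\} \qquad (n\geq 1).
\]

\emph{Each $B_n$ is a subgroup.} It contains $0$. If $x,y\in B_n$, then every coordinate of $x\inv y$ is a sum of monomials of positive degree in the $x_i$ and $y_i$, with coefficients of absolute value~$1$. Each monomial has absolute value $<1/n$, and therefore so does the sum.

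\smallskip
\emph{Each $B_n$ has countable index.} The coset $xB_n=\{y:\|x\inv y\|<1/n\}$ is open because $y\mapsto x\inv y$ is polynomial. A partition of a separable space into non-empty open sets is countable.

\smallskip
\emph{The map $\pi$ is injective on $B_1$.} Indeed, the non-trivial elements of $\Gamma$ have norm $1$ by the choice of $S$.

\smallskip
The subgroups $\pi(B_n)$ thus have countable index in $G$. Since all $B_n$ lie in $B_1$, where $\pi$ is injective, we have
\[
\bigcap_n \pi(B_n)=\pi\Big(\bigcap_n B_n\Big)=\{e\}.
\]
Hence $G$ acts faithfully on the countable set $\bigsqcup_n G/\pi(B_n)$.\qed

\section{On quotients of linear groups}\label{sec:linear}

The proof of Theorem~\ref{thm:main} is complete; we add that the same three steps apply when matrix entries take the place of exponential coordinates.

\begin{prop}\label{prop:linear}
Let $L$ be any subgroup of $\GL_m(\RR)$ and let $\Gamma$ be a countable normal subgroup of $L$. Then $L/\Gamma$ is countably representable.
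\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:abs} to the entries of all matrices $\gamma-1$ with $\gamma\in\Gamma$. Let $\|a\|$ be the largest absolute value of an entry of a matrix $a$, so that $\|ab\|\leq\|a\|\,\|b\|$, and put
\[
B_n=\big\{g\in L:\|g-1\|<1/n\big\}.
\]
Given $g,h\in B_n$, the matrix $x=g\inv h-1$ satisfies $x=(h-g)-(g-1)x$. As $\|g-1\|<1$, the ultrametric inequality forces $\|x\|\leq\|h-g\|<1/n$. Thus $B_n$ is a subgroup. Its cosets are open in the separable space $L$, because $h\mapsto g\inv h$ is linear for each $g\in L$; so its index is countable. Lastly, $B_1\cap\Gamma$ is trivial, and we conclude as in Section~\ref{sec:proof}.
\end{proof}

A simply connected solvable Lie group admits a faithful finite-dimensional representation, see~\cite[\S16.2]{HN}. Taking for $L$ the universal cover, we obtain:

\begin{cor}[Conversano--Monod~\cite{CM}]
All connected solvable Lie groups are countably representable.\qed
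\end{cor}

\begin{rem}
This does not give a new solution of Ulam's problem in general. As shown in~\cite[\S3]{Monod}, the congruence subgroups of $\SL_3(\RR)$ arising from the Puiseux valuation do not lift to its double cover. Such groups are handled by the finer subrings constructed in~\cite{MT}.
\end{rem}

\end{document}
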